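# A short proof of the Weyl law for pseudo-differential operators of infinite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilipović, Prangoski and Vindas proved a Weyl law for hypoelliptic Shubin-type operators of infinite order. Their proof uses a symbolic calculus, a heat parametrix, a study of the heat semigroup on Gelfand–Shilov spaces, and a Tauberian theorem. We give a proof that uses none of these. Integration by parts shows that Gaussian wave packets are approximate eigenfunctions. Chebyshev's inequality then counts the eigenvalues. The same estimate yields essential self-adjointness, semiboundedness and discreteness of the spectrum. It also determines the eigenvalues up to a factor $1+o(1)$.

## 1. Introduction

### Setting

Write $w=(x,\xi)\in\mathbb R^{2d}$, $\langle w\rangle=(1+|w|^2)^{1/2}$ and $d\mu=(2\pi)^{-d}dw$. The inner product $(\cdot,\cdot)$ of $L^2(\mathbb R^d)$ is linear in its first argument.

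Let $0<\rho\le1$ and the weight sequences $A_p,M_p$ be as in [1, §3.1]. Our estimates use only the following of the standing assumptions made there: $A_0=A_1=M_0=1$ and
$$
A_p/p!\ \text{ is log-convex},\qquad A_{p+q}\le c_0H^{p+q}A_pA_q,\qquad A_p\le c_0L^pM_p^\rho . \tag{1}
$$
Put $e^{M(t)}=\sup_p t^p/M_p$. The class $\Gamma^{*,\infty}_{A_p,\rho}$ consists of the smooth functions $a$ satisfying
$$
|\partial_\xi^\alpha\partial_x^\beta a(w)|\le C_{h,m}\,h^{|\alpha|+|\beta|}A_{|\alpha|}A_{|\beta|}\langle w\rangle^{-\rho(|\alpha|+|\beta|)}\,e^{M(m|x|)+M(m|\xi|)} . \tag{2}
$$
This is required for some $m>0$ and every $h>0$ in the Beurling case, and for some $h>0$ and every $m>0$ in the Roumieu case.

Such a symbol is *hypoelliptic* if, outside a compact set, (2) holds with the exponential factor replaced by $|a(w)|$, for every $h$ (respectively, some $h$). The definition also includes a lower bound on $|a|$, which is automatic when $a\to\infty$.

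We call a smooth real function $a$ **admissible** if $a(w)\to+\infty$ as $|w|\to\infty$ and one of the following holds.

* *Infinite order:* $a\in\Gamma^{*,\infty}_{A_p,\rho}$ is hypoelliptic. Then $\mathcal D$ denotes the Gelfand–Shilov space $\mathcal S^*(\mathbb R^d)$ of [1].
* *Finite order:* $a$ has polynomial growth, and $|\partial^\alpha a|\le C_\alpha|a|\langle w\rangle^{-\rho|\alpha|}$ outside a compact set, for all $\alpha$. Then $\mathcal D$ denotes the Schwartz space.

The Weyl operator $T=a^{\mathrm w}$, with domain $\mathcal D$, is defined by
$$
(Tu,g)=\int a(x,\xi)\left(\int e^{-is\cdot\xi}\,u(x+\tfrac s2)\,\overline{g(x-\tfrac s2)}\,ds\right)d\mu(x,\xi). \tag{3}
$$
It maps $\mathcal D$ into $\mathcal D$ ([2, Theorem 1], [6, §23]), and it is symmetric by (3). This mapping property is part of the setting in which the Weyl law is stated. It is the only fact about pseudo-differential operators that we quote, and we need no estimate from it.

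We shall prove that the closure $\overline T$ is self-adjoint, with discrete spectrum $\lambda_0\le\lambda_1\le\cdots\to\infty$. Put
$$
N(\lambda)=\#\{j:\lambda_j\le\lambda\},\qquad W(\lambda)=\mu\{a<\lambda\}.
$$

### The theorem

Let $f$ be positive, strictly increasing and locally absolutely continuous on some interval $[Y,\infty)$, and put $\sigma(\lambda)=(f^{-1}(\lambda))^{2d}$. The following statement contains the main theorem of [1], Theorem 5.1, together with Theorem 5.2 and Corollary 5.3 of that paper.

**Theorem 1** (Pilipović–Prangoski–Vindas). *Let $a$ be admissible, let $\Phi$ be positive and continuous on $\mathbb S^{2d-1}$, and let $yf'(y)/f(y)\to\beta\in(0,\infty]$ as $y\to\infty$. Assume one of the following.*

**(a)** *$\beta=\infty$, and for each $\varepsilon\in(0,1)$ there are $c_\varepsilon,C_\varepsilon,B_\varepsilon>0$ such that*
$$
c_\varepsilon f\big((1-\varepsilon)r\Phi(\vartheta)\big)\le a(r\vartheta)\le C_\varepsilon f\big((1+\varepsilon)r\Phi(\vartheta)\big)\qquad(r\ge B_\varepsilon,\ \vartheta\in\mathbb S^{2d-1}).
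$$

**(b)** *$\beta<\infty$, and $a(r\vartheta)/f(r)\to\Phi(\vartheta)$ uniformly as $r\to\infty$.*

*Put $\Psi=\Phi$ in case (a) and $\Psi=\Phi^{1/\beta}$ in case (b), and let*
$$
\kappa=\frac1{2d\,(2\pi)^d}\int_{\mathbb S^{2d-1}}\Psi(\vartheta)^{-2d}\,d\vartheta,\qquad\gamma=\kappa^{-1/(2d)}.
$$
*Then*
$$
N(\lambda)\sim W(\lambda)\sim\kappa\,\sigma(\lambda),\qquad \lambda_j=f\big(\gamma j^{1/(2d)}(1+o(1))\big).
$$
*In case (a), $\lambda_j/f(\eta j^{1/(2d)})$ tends to $\infty$ if $0<\eta<\gamma$ and to $0$ if $\eta>\gamma$. In case (b), $\lambda_j\sim\gamma^\beta f(j^{1/(2d)})$.*

### Previous work

The only proof of case (a) known to me is the original one; the sequel [5] quotes the result from [1]. That proof has five stages.

1. Self-adjointness comes from the infinite order symbolic calculus and a parametrix [2, 3].
2. Semiboundedness comes from a full anti-Wick expansion [4], [1, §4].
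3. A heat parametrix is constructed [3, §7].
4. Resolvent parametrices and contour integrals show that the heat semigroup acts smoothly on $\mathcal S^*$. This leads to a heat trace formula [1, §6].
5. Karamata's Tauberian theorem is applied [1, §7].

For finite order operators, comparisons of $N$ with $W$, with remainder estimates, go back to Tulovskiĭ and Shubin (see [6, Chapter IV]) and Hörmander [7]. Their calculi require polynomially bounded symbols and so exclude case (a).

### What is new

We replace all five stages by one estimate for the coherent states
$$
\varphi_z(t)=\pi^{-d/4}e^{i\xi\cdot t-|t-x|^2/2},\qquad z=(x,\xi).
$$
These are unit vectors belonging to $\mathcal D$.

**Proposition 2.** *Let $a\ge1$ be admissible. For every integer $k\ge1$ there is $C_k$ such that*
$$
\|(T-a(z))^k\varphi_z\|\le C_k\,a(z)^k\langle z\rangle^{-k\rho}\qquad(z\in\mathbb R^{2d}). \tag{4}
$$

From (4) we obtain a statement that involves no comparison function and no assumption on how fast $a$ tends to infinity.

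**Theorem 3.** *Let $a$ be admissible. Then $\overline T$ is self-adjoint and bounded below, with discrete spectrum. For every $\tau>1$ and all sufficiently large $\lambda$,*
$$
W(\lambda/\tau)\le N(\lambda)\le W(\tau\lambda). \tag{5}
$$
*Consequently $\lambda_j\sim a^*(j)$, where $a^*(j)=\sup\{\lambda:W(\lambda)\le j\}$.*

Theorem 1 follows by computing a volume. In infinite order, Theorem 3 is stronger than Theorem 1. For example, take $a=\exp(\langle w\rangle^{1/s})$ with $s>1$. Then [1, Example 5.6] gives $\log\lambda_j\sim2^{1/(2s)}(d!\,j)^{1/(2ds)}$, whereas Theorem 3 gives
$$
\lambda_j\sim\exp\big(2^{1/(2s)}(d!\,j)^{1/(2ds)}\big).
$$

Sections 2–4 contain the whole proof of Theorem 1. Section 5 is not needed for it. There we recover the two remaining asymptotic results of [1]: the one-sided bound, with better constants, and the heat trace formula.

**Credit for the tools.** Estimating traces by coherent states goes back to Berezin and Lieb; see [8, Chapter 12]. Laptev, Schimmer and Takhtajan [9] used that method to find the Riesz means of explicit functional-difference operators with exponential symbols. Steps 2 and 3 of Section 3 follow the almost-diagonalisation technique of time-frequency analysis [10]; related methods are applied to infinite order symbols in [11]. The point here is to use a *high moment* of the spectral measure of $\varphi_z$. This makes the error integrable over phase space, so eigenvalues can be counted directly.

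## 2. Proposition 2 implies Theorem 3

Adding a constant to $a$ affects neither admissibility nor the conclusions, since $\tau>1$ is arbitrary. So assume $a\ge1$. Fix $k>d/\rho$, so that $\langle z\rangle^{-2k\rho}$ is integrable on $\mathbb R^{2d}$.

Plancherel's theorem in $\xi$, followed by integration in $x$, gives
$$
(u,g)=\int(u,\varphi_z)(\varphi_z,g)\,d\mu(z)\qquad(u,g\in L^2). \tag{6}
$$

**Self-adjointness.** Suppose $T^*u=\pm itu$ with $t>0$. Since $T\mathcal D\subset\mathcal D$,
$$
(\pm it-a(z))^k(u,\varphi_z)=\big(u,(T-a(z))^k\varphi_z\big).
$$
By (4) and (6),
$$
\|u\|^2\le C_k^2\|u\|^2\int\Big(\frac{a(z)^2}{a(z)^2+t^2}\Big)^k\langle z\rangle^{-2k\rho}\,d\mu(z).
$$
The integral tends to $0$ as $t\to\infty$, by dominated convergence. Hence $\ker(T^*\mp it)=0$ for large $t$, and $\overline T$ is self-adjoint.

**Counting.** Let $\lambda>0$, let $P$ be the spectral projection of $\overline T$ for $(-\infty,\lambda]$, and let $N(\lambda)\le\infty$ be its rank. Summing (6) over an orthonormal basis of the range of $P$ gives
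$$
N(\lambda)=\int\|P\varphi_z\|^2\,d\mu(z). \tag{7}
$$
The spectral theorem gives Chebyshev's inequality in the form
$$
\frac{\|(T-a(z))^k\varphi_z\|^2}{|a(z)-\lambda|^{2k}}\ \ge\ 
\begin{cases}\|P\varphi_z\|^2&\text{if }a(z)>\lambda,\\[2pt] 1-\|P\varphi_z\|^2&\text{if }a(z)<\lambda.\end{cases}
$$
If $a(z)\ge\tau\lambda$ or $a(z)<\lambda/\tau$, then $a(z)/|a(z)-\lambda|\le\tau/(\tau-1)$. For such $z$, (4) bounds the left side by $C_\tau\langle z\rangle^{-2k\rho}$. Since $0\le\|P\varphi_z\|^2\le1$, it follows that for all $z$
$$
\mathbf 1_{\{a<\lambda/\tau\}}(z)-C_\tau\langle z\rangle^{-2k\rho}\le\|P\varphi_z\|^2\le\mathbf 1_{\{a<\tau\lambda\}}(z)+C_\tau\langle z\rangle^{-2k\rho}.
$$
Integrating and using (7), we obtain
$$
W(\lambda/\tau)-C'_\tau\le N(\lambda)\le W(\tau\lambda)+C'_\tau\qquad(\lambda>0). \tag{8}
$$
In particular $N(\lambda)$ is finite for every $\lambda$. So $\overline T$ is bounded below and has discrete spectrum.

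**Removing the constant.** For large $\lambda$, choose $z_\lambda$ with $a(z_\lambda)=\sqrt\tau\,\lambda$. Then $|z_\lambda|\to\infty$. By hypoellipticity, $\nabla\log a\to0$ at infinity. Hence the ball of any fixed radius about $z_\lambda$ eventually lies in $\{\lambda<a<\tau\lambda\}$, and so $W(\tau\lambda)-W(\lambda)\to\infty$. Thus (8) implies (5) with $\tau^2$ in place of $\tau$, which suffices.

Finally, $N(\lambda_j/\tau)\le j<N(\lambda_j)$ for large $j$. By (5), $W(\lambda_j/\tau^2)\le j<W(\tau\lambda_j)$. Therefore $\lambda_j/\tau^2\le a^*(j)\le\tau\lambda_j$. ∎

## 3. Proof of Proposition 2

Fix $k$ and put $n=3k+2d+1$. We treat infinite order first. We write $\partial_\theta$ for the derivative along a unit vector $\theta\in\mathbb R^{2d}$. Constants $C$ may depend on $a,k,h,m$. They never depend on points of phase space, on $\theta$, or on the order of differentiation $p$.

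### Step 0. A weight

Since $A_p/p!$ is log-convex and its first two terms equal $1$,
$$
A_p\ge p!,\qquad\binom{p+q}{p}A_pA_q\le A_{p+q}. \tag{9}
$$
Hence the function $E(t)=\sum_{p\ge0}t^p/A_p$ satisfies, for $s,t\ge0$,
$$
1+t\le E(t)\le e^t,\qquad E(s+t)\le E(s)E(t).
$$
By (1), $E(t)^2\le c_0\sum_p(p+1)(Ht)^p/A_p\le c_0E(2Ht)$. Iterating, we find for each $r\ge1$ constants $C_r,K_r$ with
$$
E(t)^r\le C_rE(K_rt).
$$

The last condition in (1) gives $e^{\rho M(t)}\le c_0E(Lt^\rho)$. So (2) gives $a(w)\le CE(K_{2/\rho}Lm^\rho|w|^\rho)$. Because $a\ge1$, the hypoellipticity estimates extend, by (2), to the exceptional compact set. Passing to directional derivatives multiplies $h$ by at most $\sqrt{2d}$. After renaming $h$ and $m$, we therefore have on all of $\mathbb R^{2d}$
$$
a(w)\le CE(m|w|^\rho),\qquad|\partial_\theta^pa(w)|\le Ch^pA_p\,a(w)\langle w\rangle^{-\rho p}. \tag{10}
$$

In both the Beurling and the Roumieu case, one of $h,m$ is fixed and the other can be taken arbitrarily small. Choose them so that $8K_nhm\le1$, and put
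$$
v(w)=E(4m|w|).
$$
Then $v\ge1$, $v$ increases with $|w|$, and
$$
v(w+w')\le v(w)v(w'),\qquad C^{-1}(1+|w|)\le v(w)\le e^{C|w|},\qquad v(w)^n\le CE\Big(\frac{|w|}{2h}\Big). \tag{11}
$$

### Step 1. The symbol seen from $z$

We claim that
$$
a(z+w)\le C\,a(z)\,v(w). \tag{12}
$$
Suppose first that $2|w|\le\langle z\rangle^\rho$. On the segment from $z$ to $z+w$ we have $\langle\cdot\rangle\ge\langle z\rangle/2$, so $|\nabla\log a|\le C\langle z\rangle^{-\rho}$ there. Hence $a(z+w)\le Ca(z)$.

Otherwise $2|w|>\langle z\rangle^\rho\ge1$, so $|z+w|^\rho\le|z|^\rho+|w|^\rho\le4|w|$. Then (10) gives $a(z+w)\le Cv(w)$. Since $a(z)\ge1$, this proves (12).

Now fix $z$ and put
$$
B=\frac{\langle z\rangle^\rho}{a(z)}\big(T-a(z)\big),\qquad b(w)=\frac{\langle z\rangle^\rho}{a(z)}\big(a(z+w)-a(z)\big).
$$
Thus $B$ has Weyl symbol $b(\cdot-z)$, and we must show that $\|B^k\varphi_z\|\le C$.

By (10), (12) and the inequality $\langle z\rangle\le(1+|w|)\langle z+w\rangle$, we have $|\partial_\theta^pb(w)|\le Ch^pA_pv(w)^2$ for $p\ge1$. Since $b(0)=0$, also $|b(w)|\le C|w|v(w)^2$. Therefore
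$$
|\partial_\theta^pb(w)|\le Ch^pA_p\,v(w)^3\qquad(p\ge0). \tag{13}
$$

### Step 2. Matrix elements

Write $\psi_y=\varphi_{z+y}$ for $y\in\mathbb R^{2d}$. For $u=\psi_y$ and $g=\psi_{y'}$, the inner integral in (3) is Gaussian. Evaluating it gives
$$
|(B\psi_y,\psi_{y'})|=\pi^{-d}\left|\int b(c+w)\,e^{-|w|^2}e^{iJ(y-y')\cdot w}\,dw\right|,\qquad c=\frac{y+y'}2, \tag{14}
$$
where $J(x,\xi)=(\xi,-x)$. The same computation with the symbol $1$ gives $|(\psi_y,\psi_{y'})|=e^{-|y-y'|^2/4}$.

Cauchy's estimate on a circle of radius $1/h$ gives
$$
|\partial_\theta^pe^{-|w|^2}|\le p!\,h^pe^{-|w|^2+2|w|/h+1/h^2}\le Ch^pA_p\,e^{-|w|^2/2}.
$$
By Leibniz's rule, (9), (11) and (13),
$$
\big|\partial_\theta^p\big(b(c+w)e^{-|w|^2}\big)\big|\le C(p+1)h^pA_p\,v(c)^3\,v(w)^3e^{-|w|^2/2}.
$$
Integrating by parts $p$ times in (14), in the direction of $J(y-y')$, we get
$$
|y-y'|^p\,|(B\psi_y,\psi_{y'})|\le C(p+1)h^pA_p\,v(c)^3. \tag{15}
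$$
Divide by $(2h)^pA_p$ and sum over $p\ge0$. This gives
$$
E\Big(\frac{|y-y'|}{2h}\Big)\,|(B\psi_y,\psi_{y'})|\le Cv(c)^3.
$$
Since $v(c)\le v(y)v(y-y')$, the last inequality in (11) yields
$$
|(B\psi_y,\psi_{y'})|\le C\,v(y)^3\,v(y-y')^{3-n}. \tag{16}
$$

### Step 3. Iteration

For $u\in\mathcal D$ put
$$
[u]_j=\int|(u,\psi_y)|\,v(y)^j\,d\mu(y)\in[0,\infty].
$$
By (6), $\|u\|^2\le\|u\|\,[u]_0$, so $\|u\|\le[u]_0$. By (6) and the symmetry of $B$,
$$
(Bu,\psi_{y'})=(u,B\psi_{y'})=\int(u,\psi_y)(B\psi_y,\psi_{y'})\,d\mu(y).
$$
Take absolute values, multiply by $v(y')^j\le v(y)^jv(y-y')^j$, integrate in $y'$ and use (16). The result is
$$
[Bu]_j\le C\,[u]_{j+3}\int v^{\,j+3-n}\,d\mu .
$$
For $0\le j\le3k-3$ the exponent is at most $-2d-1$, so the integral is finite. Applying this inequality $k$ times gives
$$
\|B^k\varphi_z\|\le[B^k\psi_0]_0\le C[\psi_0]_{3k}=C\int e^{-|y|^2/4}v(y)^{3k}\,d\mu(y).
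$$
The right side is finite and independent of $z$. This proves (4) in infinite order.

**Finite order.** Choose an integer $\ell\ge1$ with $a(w)\le C(1+|w|^\rho)^\ell$, and replace Step 0 by the choice $v(w)=(1+|w|)^\ell$. The proofs of (12)–(15) are unchanged, with constants $C_p$ in place of $Ch^pA_p$. The cases $p=0$ and $p=n\ell$ of (15) give (16). Step 3 is unchanged. ∎

## 4. Proof of Theorem 1

Integrating $f'/f$ shows that, for $t>0$,
$$
f(ty)/f(y)\to t^\beta\qquad(y\to\infty). \tag{17}
$$
For $\beta<\infty$ the convergence is locally uniform in $t$. For $\beta=\infty$ the limit means $0$ if $t<1$ and $\infty$ if $t>1$.

If $0<s<t^{1/\beta}<s'$, then (17) gives $f(sy)<tf(y)<f(s'y)$ for large $y$. Here $1/\infty=0$. Taking $y=f^{-1}(\lambda)$, we conclude that
$$
\sigma(t\lambda)/\sigma(\lambda)\to t^{2d/\beta}\qquad(\lambda\to\infty). \tag{18}
$$

In both cases of the theorem, for each $\varepsilon\in(0,1)$ and all large $r$, uniformly in $\vartheta$,
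$$
f\big((1-\varepsilon)r\Psi(\vartheta)\big)\le a(r\vartheta)\le f\big((1+\varepsilon)r\Psi(\vartheta)\big).
$$
To see this in case (a), apply the hypothesis with $\varepsilon/2$ and absorb the constants using (17). In case (b), divide by $f(r)$ and use (17).

Thus, outside a ball independent of $\lambda$, the set $\{a<\lambda\}$ lies between the two sets
$$
\{r\vartheta:(1\pm\varepsilon)\,r\Psi(\vartheta)<f^{-1}(\lambda)\}.
$$
In polar coordinates, their $\mu$-measures are $(1\pm\varepsilon)^{-2d}\kappa\sigma(\lambda)$. Since $\sigma(\lambda)\to\infty$, it follows that $W\sim\kappa\sigma$. By (5) and (18), letting $\tau\downarrow1$, we get $N\sim\kappa\sigma$.

In the same way, $N(\lambda_j/\tau)\le j<N(\lambda_j)$ gives $j\sim\kappa\sigma(\lambda_j)$. That is, $f^{-1}(\lambda_j)\sim\gamma j^{1/(2d)}$, which is the stated formula for $\lambda_j$. The last two assertions follow from this formula and (17). ∎

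## 5. The remaining asymptotic results of [1]

**Corollary 4.** *Let $a$ be admissible, with $a(w)\ge cf(|w|)$ for some $c>0$ and all large $|w|$. Suppose that $\beta=\liminf_{y\to\infty}yf'(y)/f(y)\in(0,\infty]$, and put $\nu=2d/\beta$. Then*
$$
\limsup_{\lambda\to\infty}\frac{N(\lambda)}{\sigma(\lambda)}\le D:=\frac{\max(1,c^{-\nu})}{2^d\,d!}.
$$
*If the lower limit is a limit, one may take $D=c^{-\nu}/(2^dd!)$. In either case, if $0<\eta<D^{-1/(2d)}$, then $\lambda_j\ge f(\eta j^{1/(2d)})$ for large $j$.*

*Proof.* A ball of radius $r$ has $\mu$-measure $r^{2d}/(2^dd!)$. So (5) gives $N(\lambda)\le\sigma(\tau\lambda/c)/(2^dd!)$ for large $\lambda$.

For $0<\beta_1<\beta$, the function $f(y)y^{-\beta_1}$ is eventually increasing. Hence, for each $t>0$, we have $\sigma(t\lambda)\le\max(1,t^{2d/\beta_1})\sigma(\lambda)$ for large $\lambda$. Take $t=\tau/c$, and let $\tau\downarrow1$ and $\beta_1\uparrow\beta$. If the limit exists, use (18) instead. The bound on $\lambda_j$ follows from $j<N(\lambda_j)$. ∎

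Theorem 5.4 of [1] is this statement with the numerators $e(1+\Gamma(1+\nu)c^{-\nu})$ and $e\,\Gamma(1+\nu)c^{-\nu}$. These are larger than ours, because $\Gamma(1+\nu)>\int_1^\infty e^{-t}dt=1/e$.

The heat trace formula [1, Theorem 6.13], on which the original proof rests, also follows from Proposition 2.

**Corollary 5.** *If $a$ is admissible and $a(w)/\log|w|\to\infty$, then for $0<t\le1$*
$$
\sum_je^{-t\lambda_j}=\int e^{-ta}\,d\mu+O\Big(\int e^{-ta(z)/4}\langle z\rangle^{-2\rho}\,d\mu(z)\Big).
$$

*Proof.* We may assume $a\ge1$. Fix $k>d/\rho$. Let $\omega_z$ be the spectral measure of $\overline T$ in the state $\varphi_z$; it is a probability measure on $[\lambda_0,\infty)$. By (6),
$$
\sum_je^{-t\lambda_j}=\iint e^{-ts}\,d\omega_z(s)\,d\mu(z).
$$
Write $\alpha=a(z)$. For $s\ge\lambda_0$ and $0<t\le1$,
$$
\big|e^{-ts}-e^{-t\alpha}+te^{-t\alpha}(s-\alpha)\big|\le t^2e^{-t\alpha/2}(s-\alpha)^2+C\Big(\frac{s-\alpha}\alpha\Big)^{2k}. \tag{19}
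$$
For $s\ge\alpha/2$ this is Taylor's theorem. For $s<\alpha/2$ the left side is at most $e^{|\lambda_0|}+1+|s-\alpha|/\alpha$, while $|s-\alpha|/\alpha\ge1/2$.

Taylor's theorem, hypoellipticity and (12) give
$$
|a(z+w)-\alpha-w\cdot\nabla a(z)|\le C\alpha\langle z\rangle^{-2\rho}v(w)^5.
$$
The linear term integrates to zero against $e^{-|w|^2}$. So (14) with $y=y'=0$ yields
$$
\Big|\int(s-\alpha)\,d\omega_z(s)\Big|\le C\alpha\langle z\rangle^{-2\rho}.
$$
Integrate (19) against $\omega_z$, and use this bound together with (4) for the exponents $1$ and $k$. We obtain
$$
\Big|\int e^{-ts}d\omega_z(s)-e^{-t\alpha}\Big|\le C\big(t\alpha e^{-t\alpha}+t^2\alpha^2e^{-t\alpha/2}\big)\langle z\rangle^{-2\rho}+C\langle z\rangle^{-2k\rho}.
$$
The expression in parentheses is at most $Ce^{-t\alpha/4}$. Now integrate in $z$. The last term contributes a constant. It is absorbed by the error integral, which is bounded below by its positive value at $t=1$. ∎
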